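# A short proof of the Gaussian limit theorem for β- and β′-Delaunay tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusakova, Kabluchko and Thäle proved that the rescaled β- and β′-Delaunay tessellations converge to the Gaussian-Delaunay tessellation as β → ∞. The known proofs rest on stabilization estimates. We replace these estimates by an elementary bound on the slope of an affine function. The resulting proof treats both families at once and gives a stronger conclusion: on a suitable probability space, almost surely, the three tessellations have exactly the same cells in any bounded window for all sufficiently large β.

## 1. Introduction

### 1.1 The models

Fix $d\ge 2$ and put $m=d-1$. Points of $\mathbb R^m\times\mathbb R$ are written $x=(v,h)$, where $v$ is the *position* and $h$ the *height*. Let $B_R\subset\mathbb R^m$ be the closed ball of radius $R$ about the origin, and let $\kappa_m$ be the volume of $B_1$.

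For $x=(v,h)$ and an affine function $\ell:\mathbb R^m\to\mathbb R$, put
$$
z(x)=h+|v|^2,\qquad P_\ell=\{x=(v,h): z(x)\le \ell(v)\}.
$$
Every affine function can be written as $\ell(v)=2\langle w,v\rangle-|w|^2+t$, and then $P_\ell=\{h\le t-|v-w|^2\}$. Thus the sets $P_\ell$ are exactly the closed regions below translates of the standard downward paraboloid.

Let $X\subset\mathbb R^m\times\mathbb R$. We say that $\ell$ *certifies* the $m$-dimensional simplex $S=\operatorname{conv}(v_1,\dots,v_d)$ in $X$ if $X\cap P_\ell$ consists of exactly $d$ points, all on $\partial P_\ell$, with positions $v_1,\dots,v_d$. This property depends on $X$ only through $X\cap P_\ell$. It implies that
$$
\ell(v)\le z(x)\quad\text{for all }x=(v,h)\in X,\text{ with equality at those $d$ points.}\tag{1}
$$
The certified simplices are the *Delaunay cells* of $X$. This is the empty-paraboloid definition of [2, Section 3]. We write $\mathcal D(X)$ for the set of all cells and $\mathcal D_R(X)$ for the set of cells meeting $B_R$. The *skeleton* is the union of the boundaries of all cells.

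Let $\zeta$, $\zeta_\beta$ (for $\beta>0$) and $\zeta'_\beta$ (for $\beta>(d+1)/2$) be Poisson processes on $\mathbb R^m\times\mathbb R$. Their intensities at $(v,h)$ are, respectively,
$$
\begin{aligned}
f(h)&=(2\pi)^{-d/2}e^{h/2},\\
f_\beta(h)&=a_\beta\Big(1+\frac h{2\beta}\Big)^{\beta}\mathbf 1\{h>-2\beta\},
& a_\beta&=\frac{\Gamma(\beta+1+d/2)}{(2\pi\beta)^{d/2}\,\Gamma(\beta+1)},\\
f'_\beta(h)&=a'_\beta\Big(1-\frac h{2\beta}\Big)^{-\beta}\mathbf 1\{h<2\beta\},
& a'_\beta&=\frac{\Gamma(\beta)}{(2\pi\beta)^{d/2}\,\Gamma(\beta-d/2)}.
\end{aligned}
$$
Primes do not denote derivatives. The processes $\zeta_\beta$ and $\zeta'_\beta$ are those of [2, Section 4.1]. They are the images of the β- and β′-processes of [1], with intensity parameter $\sqrt{2\beta}$, under $(v,h)\mapsto(\sqrt{2\beta}\,v,\,2\beta(h\mp1))$. Since $\Gamma(y+a)/\Gamma(y)\sim y^a$ as $y\to\infty$, we have, as $\beta\to\infty$,
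$$
a_\beta,\ a'_\beta\to(2\pi)^{-d/2},\qquad f_\beta(h),\ f'_\beta(h)\to f(h)\quad\text{for every }h.\tag{2}
$$

The collections $\mathcal D(\zeta_\beta)$ and $\mathcal D(\zeta'_\beta)$ are the β- and β′-Delaunay tessellations dilated by $\sqrt{2\beta}$, and $\mathcal D(\zeta)$ is the Gaussian-Delaunay tessellation. We denote their skeletons by $Z_\beta$, $Z'_\beta$ and $Z$. These are random closed sets [1, 2]. We need this fact only to give meaning to statements about their laws.

### 1.2 Known results

The main theorem of Gusakova, Kabluchko and Thäle [2, Theorem 4.2] states that $Z_\beta$ and $Z'_\beta$ converge weakly to $Z$ in the Fell topology. Their proof gives couplings under which the skeletons coincide in $B_R$ with probability tending to one. They note that this yields convergence in a much finer topology, which we call the *local topology*. In it, the basic neighbourhoods of a closed set $F$ are the sets $\{F':F'\cap B_R=F\cap B_R\}$ for $R>0$.

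Their proof has three parts:

1. six tail estimates for the boundaries of paraboloid growth processes [2, Lemma 4.4];
2. a stabilization bound for each of the three models, uniform in $\beta$ [2, Lemma 4.5];
3. a total variation estimate for Poisson processes [2, Section 4.4].

Gusakova and in Wolde-Lübke [3, Theorem 3.3] extended local agreement with high probability to a general class of height densities, for both Laguerre tessellations and their duals. They recover the theorem of [2] as an application. Their proof also proceeds through stabilization lemmas and a coupling. These are the two proofs I know of.

### 1.3 What is new

The main contribution is a proof that needs no tail estimate, no stabilization bound and no total variation inequality. It yields the following almost sure statement.

**Theorem 1.** *The processes $\zeta$, $(\zeta_\beta)$ and $(\zeta'_\beta)$ can be defined on one probability space so that the following holds almost surely. For every $R>0$ there is a finite random $\beta_R$ such that*
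$$
\mathcal D_R(\zeta_\beta)=\mathcal D_R(\zeta'_\beta)=\mathcal D_R(\zeta)\qquad\text{for all real }\beta\ge\beta_R .
$$

This contains the theorem of [2], including its stronger form.

**Corollary 2.** *As $\beta\to\infty$, the following statements hold for $Z_\beta$, and likewise for $Z'_\beta$.*

1. *In the coupling of Theorem 1, $\mathbb P(Z_\beta\cap B_R\ne Z\cap B_R)\to0$ for every $R>0$.*
2. *$\mathbb E\,\varphi(Z_\beta)\to\mathbb E\,\varphi(Z)$ for every bounded measurable $\varphi$ that is continuous in the local topology.*
3. *$Z_\beta\to Z$ weakly in the Fell topology, and $\mathbb P(Z_\beta\cap C\neq\varnothing)\to\mathbb P(Z\cap C\ne\varnothing)$ for every compact $C$.*

The simplification comes from Lemma 3. It gives two conditions on a configuration under which the cells meeting $B_R$ depend only on the points in an explicit region $K_M$. The conditions themselves also depend only on the points in $K_M$. It therefore suffices to check them for the limit process, with a random $M$ whose size is irrelevant. The approximating processes inherit them as soon as they agree with the limit on $K_M$.

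The individual tools are classical. The lifting $h\mapsto h+|v|^2$ is standard for power diagrams [4] and is also used in [1]. The slope bound is the usual argument that a bounded convex function is locally Lipschitz. The coupling is the usual construction of a Poisson process from the points under a graph. The proof uses no lemma of [1], [2] or [3].

## 2. The proof

For $M>0$ define
$$
K_M=\{x=(v,h): z(x)\le M+2M|v|\}.
$$

### 2.1 A deterministic lemma

**Lemma 3.** *Let $R,M>0$, and suppose that $X\subset\mathbb R^m\times\mathbb R$ satisfies*

* **(a)** *$z(x)\ge -M$ for all $x\in X$;*
* **(b)** *$B_{R+1}\subset\operatorname{conv}\{v: x=(v,h)\in X,\ z(x)\le M\}$.*

*Then $\mathcal D_R(Y)=\mathcal D_R(X)$ for every $Y\subset\mathbb R^m\times\mathbb R$ with $Y\cap K_M=X\cap K_M$.*

*Proof.* Let $\ell$ certify a cell $S\in\mathcal D_R(X)$, and pick $u\in S\cap B_R$.

By (1) and (b), we have $\ell\le M$ on $B_{R+1}$. By (1) and (a), we have $\ell\ge-M$ at the vertices of $S$, so $\ell(u)\ge -M$. The unit ball about $u$ lies in $B_{R+1}$, and therefore
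$$
|\nabla\ell|=\max_{|v-u|\le1}\ell(v)-\ell(u)\le 2M .
$$
Hence $\ell(v)\le\ell(0)+2M|v|\le M+2M|v|$ for all $v$, that is, $P_\ell\subset K_M$. It follows that $Y\cap P_\ell=X\cap P_\ell$, so $\ell$ certifies $S$ in $Y$. This proves $\mathcal D_R(X)\subset\mathcal D_R(Y)$.

Whether (a) and (b) hold depends only on the points with $z\le M$, and all such points lie in $K_M$. So $Y$ also satisfies (a) and (b). Exchanging $X$ and $Y$ gives the reverse inclusion. ∎

### 2.2 The coupling

Let $\Pi$ be a Poisson process of unit intensity on $\mathbb R^m\times\mathbb R\times(0,\infty)$. For measurable $g:\mathbb R\to[0,\infty)$, put
$$
\xi_g=\{(v,h): (v,h,s)\in\Pi\text{ for some }s\le g(h)\}.
$$
Restrictions and measurable images of Poisson processes are Poisson, with the restricted and the image intensity measure [5, Theorems 5.1 and 5.2]. So $\xi_g$ is a Poisson process with intensity $g(h)\,dv\,dh$. From now on we take
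$$
\zeta=\xi_f,\qquad \zeta_\beta=\xi_{f_\beta},\qquad \zeta'_\beta=\xi_{f'_\beta}.
$$

**Lemma 4.** *Almost surely, for every integer $M\ge1$, the set $\zeta\cap K_M$ is finite and*
$$
\zeta_\beta\cap K_M=\zeta'_\beta\cap K_M=\zeta\cap K_M\qquad\text{for all sufficiently large }\beta .
$$

*Proof.* It suffices to treat one $M$. Put $T=M+M^2$ and $b=T+d$. Completing the square gives $K_M=\{h+(|v|-M)^2\le T\}$, so
$$
K_M\subset\{(v,h): h\le T,\ |v|\le M+\sqrt{T-h}\}.\tag{3}
$$
For $h\le T$ and $\beta\ge b$,
$$
\Big(1+\frac h{2\beta}\Big)_+^{\beta}\le e^{h/2}\le\Big(1-\frac h{2\beta}\Big)^{-\beta}\le\Big(1-\frac h{2b}\Big)^{-b}=:G(h).
$$
The first two inequalities follow from $1+y\le e^y$. The third follows from Bernoulli's inequality $(1-\frac h{2\beta})^{\beta/b}\ge1-\frac h{2b}>0$. By (2), we have $a_\beta,a'_\beta\le1$ for large $\beta$. Hence $f,f_\beta,f'_\beta\le G$ on $(-\infty,T]$ for all large $\beta$.

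For these $\beta$, all points of the three processes in $K_M$ come from points of $\Pi$ in the fixed set
$$
A=\{(v,h,s):(v,h)\in K_M,\ 0<s\le G(h)\}.
$$
By (3),
$$
\operatorname{vol}(A)\le\kappa_m\int_{-\infty}^T\big(M+\sqrt{T-h}\big)^m\,G(h)\,dh<\infty,
$$
because the integrand is $O(|h|^{m/2-b})$ as $h\to-\infty$ and $b>m/2+1$.

So, almost surely, $\Pi\cap A$ is finite and has no point on the null set $\{s=f(h)\}$. By (2), at each of these finitely many points the three conditions $s\le f_\beta(h)$, $s\le f'_\beta(h)$ and $s\le f(h)$ are equivalent once $\beta$ is large enough. ∎

### 2.3 Proof of Theorem 1

It suffices to treat one integer $R\ge1$. We claim that, almost surely, $\zeta$ satisfies (a) and (b) for all large $M$.

For (a), note that $K_1\supset\{z\le0\}$. By Lemma 4, only finitely many points of $\zeta$ have $z\le 0$, so $z$ is bounded below on $\zeta$.

For (b), consider the $2^m$ shifted orthants
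$$
O_\varepsilon=\{v\in\mathbb R^m:\varepsilon_i v^{(i)}\ge R+1\text{ for all }i\},\qquad\varepsilon\in\{-1,1\}^m,
$$
where $v^{(i)}$ is the $i$-th coordinate of $v$. Each set $O_\varepsilon\times\mathbb R$ has infinite intensity measure, so it almost surely contains a point of $\zeta$. Choose one point in each. For any unit vector $y$, a chosen position $v$ whose signs match those of $y$ satisfies $\langle y,v\rangle\ge R+1$. Hence the convex hull of the chosen positions contains $B_{R+1}$. Thus (b) holds once $M$ exceeds the values of $z$ at these $2^m$ points. This proves the claim.

Now fix an outcome for which the claim and Lemma 4 hold, and choose an integer $M$ for which $\zeta$ satisfies (a) and (b). By Lemma 4, both $\zeta_\beta$ and $\zeta'_\beta$ agree with $\zeta$ on $K_M$ for all large $\beta$. For these $\beta$, Lemma 3 gives $\mathcal D_R(\zeta_\beta)=\mathcal D_R(\zeta'_\beta)=\mathcal D_R(\zeta)$. ∎

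### 2.4 Proof of Corollary 2

The part of a skeleton inside $B_R$ is determined by the cells meeting $B_R$. So, almost surely, for every $R$ we have $Z_\beta\cap B_R=Z\cap B_R$ for all large $\beta$. In other words, $Z_\beta\to Z$ almost surely in the local topology. Statements 1 and 2 follow by bounded convergence along any sequence $\beta_n\to\infty$.

The Fell topology is generated by the sets $\{F:F\cap C=\varnothing\}$ with $C$ compact and $\{F:F\cap U\ne\varnothing\}$ with $U$ open. If $F$ belongs to one of these sets, so does every closed set that agrees with $F$ on a large enough ball. The local topology is therefore finer than the Fell topology, and statement 2 gives weak convergence. The last assertion follows from statement 1 by taking $B_R\supset C$. The same argument applies to $Z'_\beta$. ∎

This completes the proof of the main theorem.

## 3. Further consequences of Lemma 3

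Nothing in this section is needed above.

### 3.1 The limit is a tessellation

The proof of Theorem 1 did not use the fact that the cells form a tessellation. For the limit, this fact also follows from the two lemmas.

Given $R$, choose $M$ as in Section 2.3 and apply Lemma 3 with $X=\zeta$ and the finite set $Y=\zeta\cap K_M$. The intensity is absolutely continuous, so $Y$ is almost surely in general position. Its cells are then the projections of the lower facets of the polytope $\operatorname{conv}\{(v,z(x)):x=(v,h)\in Y\}$. They triangulate the convex hull of the positions of $Y$, which contains $B_{R+1}$.

Since $\mathcal D_R(\zeta)=\mathcal D_R(Y)$ and $R$ is arbitrary, $\mathcal D(\zeta)$ is a locally finite face-to-face tessellation of $\mathbb R^m$.

### 3.2 The Laguerre tessellations

The *Laguerre cell* $C(x,X)$ is the set of $w\in\mathbb R^m$ for which $x=(v,h)$ minimizes $|w-v|^2+h$ over $X$. We put $C(x,X)=\varnothing$ if $x\notin X$. The *Laguerre skeleton* is the union of the boundaries of the cells with non-empty interior.

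**Lemma 5.** *In the setting of Lemma 3, suppose also that $M\ge R$. Then $C(x,X)\cap B_R=C(x,Y)\cap B_R$ for every $x$. In particular, the Laguerre skeletons of $X$ and $Y$ agree in the interior of $B_R$.*

*Proof.* The condition $w\in C(x,X)$ says that there is an affine function $\ell$ with gradient $2w$ such that $x\in X\cap P_\ell\subset\partial P_\ell$. For such an $\ell$, condition (b) gives $\ell(0)\le M$. If $w\in B_R$, then also $|\nabla\ell|\le2M$. Hence $P_\ell\subset K_M$, and so $w\in C(x,Y)$. The converse follows by symmetry, as in Lemma 3.

For the last assertion, note that the cells are convex. A convex set meeting an open ball has non-empty interior exactly when its intersection with that ball does. ∎

Consequently, in the same coupling, the rescaled β- and β′-Voronoi skeletons almost surely agree with the Gaussian-Voronoi skeleton in each ball for all large $\beta$.

### 3.3 General height densities

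**Proposition 6.** *Let $g,g_1,g_2,\dots:\mathbb R\to[0,\infty)$ be measurable. Suppose that $g$ is not almost everywhere zero, that $\int_{-\infty}^0|h|^{m/2}g(h)\,dh<\infty$, and that*
$$
\int_{-\infty}^T(1+|h|)^{m/2}\,|g_n(h)-g(h)|\,dh\to0\qquad\text{for every }T\in\mathbb R.\tag{4}
$$
*Fix $R>0$. Then, outside an event whose probability tends to $0$, we have $\mathcal D_R(\xi_{g_n})=\mathcal D_R(\xi_g)$, and the two Laguerre skeletons agree in the interior of $B_R$.*

*Proof.* For integers $M\ge R$, let $E_M$ be the event that $z\ge-M$ on $\xi_g$ and that each $O_\varepsilon\times\mathbb R$ contains a point of $\xi_g$ with $z\le M$. On $E_M$, the process $\xi_g$ satisfies (a) and (b).

The set $\{z\le0\}$ has finite intensity measure $\kappa_m\int_{-\infty}^0|h|^{m/2}g(h)\,dh$, and each $O_\varepsilon\times\mathbb R$ has infinite intensity measure. As in Section 2.3, it follows that $\mathbb P(E_M)\to1$ as $M\to\infty$.

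By Lemmas 3 and 5, both conclusions hold on $E_M$ unless $\Pi$ has a point over $K_M$ between the graphs of $g$ and $g_n$. By (3), with $T=M+M^2$, they therefore hold outside an event of probability at most
$$
\mathbb P(E_M^c)+\kappa_m\int_{-\infty}^T\big(M+\sqrt{T-h}\big)^m|g_n(h)-g(h)|\,dh .
$$
Let $n\to\infty$, using (4), and then let $M\to\infty$. ∎

This recovers [3, Theorem 3.3] whenever the height interval of the limit is unbounded above. Our two conditions on $g$ are among the standing assumptions of [3]. That theorem further assumes that $\int_{-\infty}^T|g_n-g|\,dh\to0$ for every $T$, and that
$$
\sup_n\int_{-\infty}^{h_0}|h|^{m/2+\delta}g_n(h)\,dh<\infty
$$
for some $h_0$ and some $\delta>0$. By Fatou's lemma along an almost everywhere convergent subsequence, $g$ satisfies the same moment bound. For large $L$, the part of the integral in (4) over $(-\infty,-L]$ is then $O(L^{-\delta})$, uniformly in $n$. The part over $[-L,T]$ tends to $0$. So (4) holds.

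We make no claim about the other regimes treated in [3].
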